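\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\dpl}{\delta_{\mathrm{pl}}}

\begin{document}

\title{An iterated obstruction to smoothing stable maps, and its converse}
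\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rezaee and Swaminathan found a first-order obstruction to smoothing a stable map to a projective variety. We strengthen it to an obstruction which involves every irreducible component of a ghost and arbitrary ramification at the attaching points, and we prove it for all almost complex targets. The new obstruction vanishes if and only if the map is a limit of maps from non-singular curves in a larger manifold with a H\"older continuous almost complex structure. In this setting we obtain a sharp compactification in every genus. For smooth almost complex structures we prove the converse under a non-speciality hypothesis, and we show that it fails in general by giving a sharp upper bound for the genus of a ghost.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a criterion, valid in every genus, for a stable map to be a limit of maps from non-singular curves. The necessity of the criterion strengthens the obstruction of Rezaee and Swaminathan \cite[Theorem~1.7]{RS} and extends it from projective varieties to almost complex manifolds. Its sufficiency says that there is no further obstruction, provided that the target may be enlarged to a manifold whose almost complex structure is H\"older continuous.

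Throughout, $X$ is a closed manifold with a smooth almost complex structure $J$, and $f:\sC\to X$ is a non-constant stable $J$-holomorphic map from a compact connected nodal curve. We first set up the terminology.

\begin{Definition}[Ghost, effective sub-curve]
A \emph{sub-curve} is a union of irreducible components. The \emph{ghosts} of a map or rational function on a nodal curve are the maximal connected sub-curves on which it is constant. The \emph{effective sub-curve} $\sE\subset\sC$ is the union of the components on which $f$ is non-constant. For a sub-curve $B\subset\sC$, we write $\partial B$ for the set of nodes at which $B$ meets the remaining components.
\end{Definition}

\begin{Definition}[Eventual smoothability]\label{def:smoothable}
Let $X'$ be a closed manifold containing $X$ as a submanifold. Maps $u_k:\Sigma_k\to X'$ \emph{converge} to $f$ if the $\Sigma_k$ are the fibres over points $b_k\to0$ of a family of nodal curves with central fibre $\sC$, and $u_k(z_k)\to f(z)$ whenever $z_k\to z$.

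We call $f$ \emph{eventually $C^0$-smoothable} if, for some $X'$, it is the limit of $J_k$-holomorphic $C^1$ maps from non-singular curves, where the $J_k$ are continuous almost complex structures on $X'$ converging uniformly to a structure $J'$ with $J'|_{TX}=J$. We call $f$ \emph{eventually H\"older smoothable} if the $J_k$ can also be taken bounded in $C^{0,\alpha}$ for some $\alpha>0$, and \emph{eventually Lipschitz smoothable} if they can be taken smooth and bounded in $C^1$.
\end{Definition}

A stable map to a complex projective manifold which is eventually smoothable in the sense of \cite{RS} has all three properties. So does any Gromov limit of maps from non-singular curves with $J_k\to J$ in $C^\infty$.

\begin{Definition}[Contact datum]
Let $V$ be a complex vector space and $x$ a local holomorphic coordinate on a curve. A smooth $V$-valued germ
\[
g(x)=g(0)+ax^\nu+O(|x|^{\nu+1}),\qquad a\ne0,\quad\nu\ge1,
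\]
has \emph{contact datum} $(\nu,\ell)$, where $\ell=\bC a$.
\end{Definition}

In a chart centred at its image point, every non-constant $J$-holomorphic germ has this form \cite[\S2.3]{MS}. Thus, if $C$ is a ghost of $f$ mapping to $q$ and $V=T_{X,q}$, the map $f|_\sE$ gives a contact datum at each point of $\partial C=C\cap\sE$.

\begin{Definition}[Admissible function, resolvable ghost]\label{def:resolvable}
Let $B\subset C$ be a connected sub-curve, with a contact datum $(\nu_p,\ell_p)$ given at each $p\in\partial B$. A rational function $G:B\dashrightarrow V$ is \emph{admissible} if it is regular on $B\setminus\partial B$ and, for each $p\in\partial B$ and a local coordinate $y$ on $B$ at $p$,
\begin{equation}\label{eqn:admissible}
y^{\nu_p}G\text{ is regular at }p,\quad\text{and}\quad(y^{\nu_p}G)(p)\in\ell_p.
\end{equation}
We call $B$ \emph{resolvable} if it has a non-constant admissible function $G$ all of whose ghosts are resolvable. Here a ghost $B'$ of $G$ keeps the given contact data at the points of $\partial B'\cap\partial B$. At any other point of $\partial B'$, it receives the contact datum of $G$ on the branch not contained in $B'$.
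\end{Definition}

The recursion terminates because $B'$ has fewer components than $B$. It involves only the pointed curve $C$ and the leading terms of $f|_\sE$, and no deformation of either. Our main result is the following.

\begin{Theorem}[Criterion for eventual smoothability]\label{thm:main}
The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item The map $f$ is eventually H\"older smoothable.
\item Every ghost of $f$ is resolvable.
\item There is a H\"older continuous almost complex structure $J'$ on $X\times\bP^2\times\bP^1$, extending $J$, such that $f$ is a limit of $J'$-holomorphic embeddings of non-singular curves.
\end{enumerate}
If $\dim_\bR X\ge6$, they are also equivalent to the following.
\begin{enumerate}[\normalfont(i)]
\setcounter{enumi}{3}
\item There are $\alpha>0$ and smooth almost complex structures $J_k$ on $X$, converging to $J$ in $C^{0,\alpha}$, such that $f$ is a limit of $J_k$-holomorphic embeddings of non-singular curves.
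\end{enumerate}
\end{Theorem}

The first step of the recursion already contains the theorem of \cite{RS}. For a ghost $C$, put $D=\sum_{p\in\partial C}(\nu_p-1)p$. Let $\delta^D_{C,p}:T_{C,p}^{\otimes\nu_p}\to H^1(C,\clO_C(D))$ be the connecting map of the inclusion $\clO_C(D)\subset\clO_C(D+p)$, and let $d^{\nu_p}f_p:T_{\sE,p}^{\otimes\nu_p}\to T_{X,q}$ be the leading coefficient of $f|_\sE$.

\begin{Corollary}[Linear obstruction]\label{cor:linear}
If $f$ is eventually H\"older smoothable, then for every ghost $C$, either $h^0(C,\clO_C(D))\ge2$ or the map
\begin{equation}\label{eqn:linear}
\bigoplus_{p\in\partial C}\delta^D_{C,p}\otimes d^{\nu_p}f_p:\ \bigoplus_{p\in\partial C}(T_{C,p}\otimes T_{\sE,p})^{\otimes\nu_p}\to H^1(C,\clO_C(D))\otimes T_{X,q}
\end{equation}
is not injective. If every ghost is irreducible, the converse holds.
\end{Corollary}

\begin{proof}
The sheaf $\sF$ of admissible functions is an extension
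\[
0\to\clO_C(D)\otimes V\to\sF\to\bigoplus_{p\in\partial C}T_{C,p}^{\otimes\nu_p}\otimes\ell_p\to0,
\]
whose connecting map is identified with \eqref{eqn:linear}. So the stated alternative holds exactly when $\sF$ has a non-constant section. On an irreducible curve, such a section has no ghosts.
\end{proof}

\begin{Remark}
If all $\nu_p=1$, then $D=0$ and \eqref{eqn:linear} is the map of \cite[Theorem~1.7]{RS}. If some $\nu_p\ge2$, that theorem imposes no condition.

Resolvability is also necessary for algebraic eventual smoothability over any algebraically closed field of characteristic $0$. Indeed, a smoothing family is defined over a countable algebraically closed subfield, which embeds in $\bC$. Resolvability is the solvability of one of finitely many systems of polynomial equations and inequations over this subfield.
\end{Remark}

In \cite[\S1]{RS0}, a compactification of the space of maps from non-singular curves is sought which is closed in the space of stable maps, is compatible with embeddings of the target, and consists of maps that become smoothable in a larger target. Resolvability provides one, with the last property understood as in Theorem~\ref{thm:main}(iii).

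\begin{Corollary}[Sharp compactification]\label{cor:closed}
Among non-constant stable maps to $(X,J)$, those whose ghosts are all resolvable form a closed subset in the Gromov topology. It contains every map with non-singular domain. Membership is unchanged on composing with an embedding of almost complex manifolds.
\end{Corollary}

Our remaining results concern the regularity of the almost complex structures. For merely continuous structures, the condition on the lines $\ell_p$ disappears (Proposition~\ref{prop:continuous}). For smooth structures, we have the following converse.

\begin{Theorem}[Smooth converse for non-special ghosts]\label{thm:smooth}
Suppose that $f|_\sE$ is injective outside a finite set. Suppose that each ghost $C$ is non-singular and has a non-constant admissible function whose polar divisor $D_\infty$ satisfies $H^1(C,\clO_C(D_\infty))=0$. Then there are almost complex structures $J_k$ on $X$, converging to $J$ in $C^\infty$, such that $f$ is a limit of $J_k$-holomorphic maps from non-singular curves.
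\end{Theorem}

For special ghosts there is a further obstruction. Let $C$ be a ghost such that $f$ is injective on a punctured neighbourhood of $\partial C$ in $\sE$. By the theorem of Micallef and White \cite{MW}, \cite[Theorem~E.1.1]{MS}, there are a $C^1$ chart $\Psi$ of $X$ at $q$, with values in $T_{X,q}$ and $d\Psi_q=\mathrm{id}$, and oriented $C^1$ coordinates on $\sE$ at the points of $\partial C$, in which $P=\Psi\circ f$ is holomorphic. Fix any such model. Let $\dpl$ be the $\delta$-invariant of the plane curve germ obtained from $P$ by a general linear map $T_{X,q}\to\bC^2$.

\begin{Theorem}[Genus of a ghost]\label{thm:genus}
In this situation, if $f$ is eventually Lipschitz smoothable, then the arithmetic genus $h$ of $C$ satisfies
\[
h\le\dpl-|\partial C|+1.
\]
\end{Theorem}

For example, a ghost attached to $n$ immersed branches with distinct tangent lines has genus at most $\binom{n-1}{2}$, in any almost complex manifold. The bound is attained by plane curves.

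\begin{Remark}
Theorem~\ref{thm:genus} shows that Theorem~\ref{thm:main} becomes false if `H\"older' is replaced by `Lipschitz'; see \S\ref{subsec:regularity}. In particular, resolvability is not sufficient for eventual smoothability in the algebraic sense. We do not characterize smoothability of arbitrary ghosts in the smooth or the algebraic category.
\end{Remark}

\subsection*{Outline of proof}
Near a ghost, the maps $u_k$ are almost holomorphic. A three-annulus inequality shows that, along a neck leading from the ghost to a branch of order $\nu$, they grow with exponent at most $\nu+\frac12$. Rescaling them on the ghost therefore produces a non-constant rational function with a pole of order at most $\nu$. If the order is exactly $\nu$, the H\"older bound prevents the $\nu$-th Fourier coefficient from turning along the neck, which gives \eqref{eqn:admissible}. We then repeat the argument on the ghosts of the limit.

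Conversely, we glue the functions of a resolution at the scales $\eps,\eps^2,\ldots$. The result can be perturbed to an embedding which is holomorphic up to a relative error $\eps^\beta$, and whose geometry degenerates at most polynomially in $\eps$. By interpolation, the change of $J$ which makes it holomorphic tends to zero in a H\"older norm.

\subsection*{Relations to previous work}
Algebraic geometry: The idea of extracting from a smoothing a rational function on the ghost with prescribed poles is that of \cite{RS}. A sufficient condition for eventual smoothability, also built from rational functions on the ghost, is \cite[Theorem~B]{RS0}. Genus $1$ is treated in \cite{Vakil,RSW} and genus $2$ in \cite{BC}. Our successive rescalings resemble admissible covers \cite{HM}, twisted differentials \cite{BCGGM} and, most closely, the stable unramified maps of \cite{KKO}. It is suggested in \cite{RS} that the last of these should yield obstructions for projective targets. For integrable structures, bounds on the genus of a ghost by a $\delta$-invariant are classical; compare \cite[Lemma~2.4.1]{Vakil2}.

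Symplectic geometry: For smooth structures, sharp conditions are due to Zinger \cite{Zinger} in genus $1$ and to Niu \cite{Niu} in genus $2$. In arbitrary genus, Doan and Walpuski \cite{DW} and Ekholm and Shende \cite{ES} give first-order conditions on ghosts with at most two attaching points. Three-annulus inequalities go back to Simon \cite{Simon}. The secant map in the proof of Theorem~\ref{thm:genus}, and its relative $\db$-estimate, were used by Zhang \cite{Zhang1,Zhang2} to bound the genus of a closed simple curve by its area. We add a local degree computation, which gives the exact constant. In real dimension $4$, a bound of this kind follows from the adjunction formula.

\subsection*{Structure of the paper}
Section~\ref{sec:examples} contains examples. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}. Section~\ref{sec:smooth} proves Theorems~\ref{thm:smooth} and~\ref{thm:genus}.

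\subsection*{Conventions}
The complex structure of a curve is $\fj$. We write $\db_Ju=\frac12(du+J\,du\,\fj)$ and $\partial_Ju=du-\db_Ju$, and omit the subscript for the constant structure $i$ on a complex vector space. A chart at a point $q$ takes values in the tangent space at $q$, sends $q$ to $0$ and has derivative the identity. Thus the almost complex structure equals $i$ at the origin. Fibres of a family are compared using holomorphic local trivializations away from the nodes, and coordinates with $xy=t$ near a node. \emph{Strong convergence} means convergence in $C^0_{\mathrm{loc}}$ and $W^{1,2}_{\mathrm{loc}}$. The letter $K$ denotes a positive constant, independent of $k$ and $\eps$, which may change from line to line.

\section{Resolvable and non-resolvable ghosts}\label{sec:examples}

For a point $p$ of a non-singular curve $T$ of genus $h\ge1$, let $\gamma(T,p)\ge2$ be the least pole order of a non-constant rational function regular away from $p$. It equals $h+1$ unless $p$ is a Weierstrass point.

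\subsection{One attaching point}\label{subsec:one-point}
Let $C$ be non-singular of genus $h\ge1$, with $\partial C=\{p\}$. Then $C$ is resolvable if and only if $\nu_p\ge\gamma(C,p)$. In one direction, take a non-constant coordinate of an admissible function. In the other, multiply a scalar function by a generator of $\ell_p$.

If $p$ is not a Weierstrass point, the first $h$ derivatives of $f|_\sE$ must therefore vanish at $p$. For maps to $\bP^N$ these are $Nh$ equations. This is the number predicted by the dimension count in \cite[Remark~2.2]{RS}, where the first-order obstruction supplies only $N$.

\subsection{A reducible ghost}
Let $C=\bP^1\cup T$, where $\infty\in\bP^1$ is glued to $p_0\in T$. Attach $\sE$ at points $y_1,\ldots,y_n\in\bC\subset\bP^1$, and suppose that $f|_\sE$ has nonzero derivatives $a_1,\ldots,a_n$ there. Up to constants, the admissible functions vanish on $T$ and are given on $\bP^1$ by
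\[
G(y)=\sum_i\frac{c_ia_i}{y-y_i}=\sum_{m\ge0}y^{-m-1}\sum_ic_iy_i^ma_i,\qquad c_i\in\bC.
\]
Non-constant ones always exist, so \cite[Theorem~1.7]{RS} gives no condition. The second step of the recursion requires $G$ to vanish to order at least $\gamma=\gamma(T,p_0)$ at $\infty$. Hence $C$ is resolvable if and only if the $n$ vectors
\[
(1,y_i,\ldots,y_i^{\gamma-2})\otimes a_i\in\bC^{\gamma-1}\otimes T_{X,q}
\]
are linearly dependent. So Theorem~\ref{thm:main} is stronger than the first-order obstruction even when $X$ is projective and $f|_\sE$ is an immersion.

\subsection{The role of regularity}\label{subsec:regularity}
Attach a non-singular ghost of genus $1$ to two distinct lines of $\bP^2$ at their intersection. It is not resolvable, by Corollary~\ref{cor:linear}. It does carry a non-constant function with simple poles at the two attaching points. By Proposition~\ref{prop:continuous}, this map is eventually $C^0$-smoothable, although it is not eventually H\"older smoothable.

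Next, let $f|_\sE:\bP^1\to\bP^2$ be $x\mapsto(x^2,x^{2m+1})$. At $x=0$, attach a hyperelliptic ghost of genus $h$ by a Weierstrass point. By \S\ref{subsec:one-point}, the map is eventually H\"older smoothable for every $h$. Since $\dpl=m$, it is not eventually Lipschitz smoothable if $h>m$.

Finally, consider a singular point, other than a node, of a reduced plane curve. Suppose it has $n$ branches and $\delta$-invariant $\delta$. Its Milnor fibre is connected, of genus $\delta-n+1$, with $n$ boundary circles. The stable map limit of a pencil of non-singular plane curves degenerating to this curve therefore has a ghost attaining the bound of Theorem~\ref{thm:genus}.

\section{Proof of the main result}\label{sec:proof}

Each of (iii) and (iv) implies (i). We prove that (i) implies (ii) in \S\S\ref{subsec:necks}--\ref{subsec:necessity}, and that (ii) implies (iii) and (iv) in \S\S\ref{subsec:pregluing}--\ref{subsec:embedding}.

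\subsection{Estimates on necks}\label{subsec:necks}
Call a $C^1$ map $u$ from a Riemann surface to a Hermitian vector space \emph{$\eta$-holomorphic} if $|\db u|\le\eta|du|$ everywhere. This property is unchanged by translating or rescaling $u$.

\begin{Lemma}[Interior estimates]\label{lem:interior}
There is $\eta_0>0$ such that the following hold for connected open sets $\Omega'\Subset\Omega$.
\begin{enumerate}[\normalfont(a)]
\item If $u$ is $\eta_0$-holomorphic on $\Omega$, then $\operatorname{diam}u(\Omega')\le K\|du\|_{L^2(\Omega)}$, where $K$ does not depend on $u$.
\item Let $u_k$ be $\eta_k$-holomorphic on $\Omega$, with $\eta_k\to0$ and $du_k$ locally bounded in $L^2$. After subtracting constants, a subsequence converges strongly to a holomorphic map.
\end{enumerate}
\end{Lemma}

\begin{proof}
It suffices to treat concentric discs and maps of mean zero. For a cutoff function $\chi$, the Calder\'on--Zygmund inequality gives
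\[
\|\chi\,du\|_{L^4}\le K_0\eta_0\|\chi\,du\|_{L^4}+K\|u\|_{L^4},
\]
with $K_0$ independent of the discs. Take $K_0\eta_0\le\frac12$. The Sobolev--Poincar\'e and Morrey inequalities then bound the $C^{0,1/2}(\Omega')$ norm of $u$ by $K\|du\|_{L^2(\Omega)}$. This proves (a). In (b), it gives a locally uniform limit $u_\infty$, which is holomorphic since $\db u_k\to0$ in $L^2_{\mathrm{loc}}$. Finally, apply $\|dw\|_{L^2}\le K\|\db w\|_{L^2}$ to $w=\chi(u_k-u_\infty)$.
\end{proof}

On an annulus with coordinate $x=e^{s+i\theta}$, put
\[
Z_s=\{s\le\log|x|\le s+1\},\qquad E_u(s)=\|du\|_{L^2(Z_s)}.
\]

\begin{Lemma}[Three annuli]\label{lem:three}
Let $\beta\in\frac12+\bZ$ or $\beta=0$. There is $\eta>0$ such that every $\eta$-holomorphic map $u$ on $Z_{s-1}\cup Z_s\cup Z_{s+1}$ satisfies
\[
\max\{e^\beta E_u(s-1),\,e^{-\beta}E_u(s+1)\}\ge\tfrac65E_u(s).
\]
In particular,
\begin{align}
E_u(s+1)\le e^\beta E_u(s)&\implies E_u(s)\le e^\beta E_u(s-1),\label{eqn:inward}\\
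E_u(s)\ge e^\beta E_u(s-1)&\implies E_u(s+1)\ge e^\beta E_u(s).\label{eqn:outward}
\end{align}
\end{Lemma}

\begin{proof}
We may take $s=0$. If the inequality fails for arbitrarily small $\eta$, Lemma~\ref{lem:interior}(b) yields a holomorphic $u$ with $E_u(0)=1$ for which the maximum is at most $\frac65$. Its Laurent expansion gives $E_u(s)^2=\sum_{m\ne0}c_me^{2ms}$, with $c_m\ge0$ and $\sum c_m=1$. Hence
\[
e^{2\beta}E_u(-1)^2+e^{-2\beta}E_u(1)^2=\sum_{m\ne0}2c_m\cosh(2m-2\beta)\ge2\cosh1>2(\tfrac65)^2,
\]
a contradiction.
\end{proof}

\subsection{Rational functions from a smoothing}\label{subsec:necessity}
Assume (i), and let $X'$, $J_k$, $u_k$ and $\alpha$ be as in Definition~\ref{def:smoothable}. Fix a ghost $C$ mapping to $q$, and work in a chart of $X'$ at $q$, with values in $V'=T_{X',q}$. The Cauchy--Riemann equation reads
\begin{equation}\label{eqn:CR}
\db u_k=\tfrac12\big(i-J_k(u_k)\big)\,du_k\,\fj.
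\end{equation}
So, given $\eta>0$, the maps $u_k$ are $\eta$-holomorphic on a fixed neighbourhood of $C$ in the family for all large $k$. We pass to subsequences without comment.

Let $B\subset C$ be a connected sub-curve and $p\in\partial B$. Say that $(u_k)$ has \emph{limit datum} $(\nu,\ell)$ at $p$ if there are $c_k\in V'$ and $\rho_k>0$ with the following property. On a punctured disc about $p$ in the branch not contained in $B$, the maps $(u_k-c_k)/\rho_k$ converge strongly to a germ $g$ with contact datum $(\nu,\ell)$. The $\rho_k$ are then bounded, because the $u_k$ are bounded and $g$ is non-constant.

\begin{Proposition}[Leading term on a sub-curve]\label{prop:leading}
Suppose that $(u_k)$ has a limit datum at every point of $\partial B$. Then there are $c_k\in V'$ and $r_k>0$ such that $v_k=(u_k-c_k)/r_k$ converges strongly, away from the nodes of $\sC$, to a non-constant function $G:B\dashrightarrow V'$ which is admissible for these data.
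\end{Proposition}

\begin{proof}
\emph{Step 1: growth along a neck.} Fix $p\in\partial B$, with limit $g=g(0)+ax^\nu+\cdots$. Write the neck as $xy=t_k$, where $y$ is a coordinate on $B$ defined for $|y|<2$. Put $\tau_k=\log|t_k|$ and $E_k=E_{u_k}$, so that $Z_{\tau_k}=\{e^{-1}\le|y|\le1\}$.

We have $E_g(s+1)/E_g(s)\to e^\nu$ as $s\to-\infty$. We can therefore fix $s_0\ll0$ such that, for large $k$, Lemmas~\ref{lem:interior} and~\ref{lem:three} (with $\beta=\nu\pm\frac12$) apply to $u_k$ on $\{\tau_k\le\log|x|\le s_0+2\}$, and
\begin{equation}\label{eqn:upper}
E_k(s+1)\le e^{\nu+1/2}E_k(s)
\end{equation}
holds for $s_0-1\le s\le s_0$. By \eqref{eqn:inward}, it holds for all $\tau_k\le s\le s_0$. In particular, $E_k(\tau_k)>0$.

\emph{Step 2: the limit.} Let $r_k$ be the maximum of $E_k(\tau_k)$ over $p\in\partial B$, and let $c_k$ be the value of $u_k$ at a fixed general point of $B$. Let $B_k\subset\Sigma_k$ be the region near $B$ bounded by the circles $|y|=1$.

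In each $Z_{\tau_k}$, choose a circle on which $\int|\partial_\theta u_k|^2d\theta\le r_k^2$. On the region bounded by these circles, the energy density of $u_k$ is at most $Ku_k^*\omega_0$, where $\omega_0$ is the standard symplectic form of $V'$. Stokes' theorem and Wirtinger's inequality on the circles give $\|dv_k\|_{L^2(B_k)}\le K$. By \eqref{eqn:upper}, at each $p\in\partial B$ we also have
\begin{equation}\label{eqn:growth}
\|dv_k\|_{L^2(\{e^{-m-1}\le|y|\le e^{-m}\})}\le e^{(\nu+1/2)m}
\end{equation}
for every integer $m\ge0$ and all large $k$.

Consider the neck at a node of $B$ itself. Apply Lemma~\ref{lem:three} with $\beta=0$ repeatedly, moving in the direction in which $E_{v_k}$ increases. This gives $E_{v_k}(s)\le K(\frac56)^T$ at distance at least $T$ from both ends. By Lemma~\ref{lem:interior}(a), the image under $v_k$ of that whole part of the neck has diameter at most $K(\frac56)^T$.

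Since $B$ is connected, Lemma~\ref{lem:interior} now shows that $v_k$ converges strongly, away from the nodes, to a holomorphic function $G$. By the diameter bound, $G$ extends continuously over the nodes of $B$. It is non-constant, because $dG$ has norm $1$ on one of the annuli $\{e^{-1}\le|y|\le1\}$. By \eqref{eqn:growth}, it has at worst a pole of order $\nu$ at $p$.

\emph{Step 3: the leading coefficient.} Suppose that $G=by^{-\nu}+\cdots$ at $p$, with $b\ne0$. We must show that $\bC b=\bC a$. For a large fixed $T$ and all large $k$, the inequality
\begin{equation}\label{eqn:lower}
E_k(s+1)\ge e^{\nu-1/2}E_k(s)
\end{equation}
holds when $T\le s-\tau_k\le T+1$. By \eqref{eqn:outward}, it holds for all $\tau_k+T\le s\le s_0$. As $\rho_k$ is bounded, it follows that $E_k(s)\le Ke^{s/2}$ in this range.

Let $z_k$ be a value of $u_k$ on the circle $\log|x|=\tau_k+T+2$. Summing Lemma~\ref{lem:interior}(a) over consecutive annuli, and using \eqref{eqn:upper} and \eqref{eqn:lower}, we get
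\[
|u_k-z_k|\le KE_k(s)\le Ke^{s/2}\quad\text{on }Z_s,\qquad\tau_k+T+2\le s\le s_0.
\]
The real linear maps $\Phi_k=\frac12(1-iJ_k(z_k))$ tend to the identity and satisfy $\Phi_kJ_k(z_k)=i\Phi_k$. Define
\[
A_k(s)=\frac1{2\pi}\int_{\log|x|=s}x^{-\nu}\,\Phi_ku_k\,d\theta.
\]
Integration by parts and the equation $\partial_su_k+J_k(u_k)\partial_\theta u_k=0$ give
\[
A_k'(s)=\frac1{2\pi}\int x^{-\nu}(\partial_s+i\partial_\theta)\Phi_ku_k\,d\theta
=\frac1{2\pi}\int x^{-\nu}\,\Phi_k\big(J_k(z_k)-J_k(u_k)\big)\partial_\theta u_k\,d\theta.
\]
The H\"older bound on $J_k$ therefore yields
\begin{equation}\label{eqn:drift}
|A_k(s')-A_k(s)|\le Ke^{\alpha s/2}e^{-\nu s}E_k(s),\qquad s\le s'\le s+1.
\end{equation}

We claim that there is $T_1$ such that $e^{-\nu s}E_k(s)\le T_1|A_k(s)|$ whenever $k\ge T_1$ and $\tau_k+T_1\le s\le-T_1$. Otherwise, along a subsequence, there are $s_k\to-\infty$ with $s_k-\tau_k\to\infty$ and $e^{\nu s_k}A_k(s_k)/E_k(s_k)\to0$. By \eqref{eqn:upper}, \eqref{eqn:lower} and Lemma~\ref{lem:interior}(b), the maps $u_k(e^{s_k}x)/E_k(s_k)$ converge, up to constants, to a holomorphic map $w$ on $\bC^*$. It satisfies $E_w(0)=1$ and $E_w(m)\le e^{\nu m+|m|/2}$ for all $m\in\bZ$. Hence $w=w_0+w_\nu x^\nu$ with $w_\nu\ne0$. But $w_\nu=\lim e^{\nu s_k}A_k(s_k)/E_k(s_k)=0$. This proves the claim.

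Insert the claim in \eqref{eqn:drift} and sum the geometric series. For large $T'$ and then large $k$, the distance in $\bP(V')$ between $[A_k(\tau_k+T')]$ and $[A_k(-T')]$ is at most $Ke^{-\alpha T'/2}$, with $K$ independent of $T'$. On the other hand, as $k\to\infty$,
\[
\frac{t_k^\nu}{r_k}A_k(\tau_k+T')\to b,\qquad\frac1{\rho_k}A_k(-T')\to a+O(e^{-T'}).
\]
Letting $T'\to\infty$ gives $[a]=[b]$.
\end{proof}

\begin{proof}[Proof that {\normalfont(i)} implies {\normalfont(ii)}]
Subtract from \eqref{eqn:CR} the same equation for $f$. On compact subsets of a small punctured disc in $\sE$ about $p\in\partial C$, we get
\[
|\db(u_k-f)|\le\eta|d(u_k-f)|+o(1)
\]
with $\eta$ small. The $L^2$ estimate used in Lemma~\ref{lem:interior} shows that $u_k\to f$ strongly there. So the contact data of $f|_\sE$ are limit data, and Proposition~\ref{prop:leading} applies to $B=C$.

Whenever the proposition applies to $B$, it applies to each ghost $B'$ of the resulting function $G$, with the data of Definition~\ref{def:resolvable}. Indeed, the old limit data persist, and the convergence $v_k\to G$ supplies the new ones. By induction, $C$ is resolvable by functions with values in $V'$.

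It remains to compose these functions with a complex linear retraction $V'\to V$. A general retraction kills none of a given finite set of nonzero vectors. So we can choose it to be injective on all the lines $\ell_p$ that occur, and to keep each function non-constant on every component where it was non-constant. The composed functions form a resolution with values in $V$.
\end{proof}

\subsection{Approximate smoothings from rational functions}\label{subsec:pregluing}
Assume (ii). Fix a resolution of each ghost, and a chart of $X$ at the image of each ghost and of each node of $\sE$. Let $\eps>0$ be a parameter tending to zero.

An irreducible component $Y$ of $\sE$ has \emph{level} $0$, and we put $F_Y=f|_Y$. A component $Y$ of a ghost $C$ lies in a chain $C=B_1\supset\cdots\supset B_j$ of sub-curves of the resolution, with functions $G_1,\ldots,G_j$, of which only $G_j$ is non-constant on $Y$. We give it \emph{level} $j$ and put, in the chart,
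\[
F_Y=(\eps G_1+\cdots+\eps^jG_j)|_Y.
\]

Consider a node whose branches have coordinates $x,y$ and lie on components $Y,Y'$ of levels $j\le j'$. If $j\ge1$, both branches lie in the same $B_j$, so $G_j$ is regular at the node. In all cases, we can write
\begin{align*}
F_Y&=c+\eps^jg_1(x),&g_1&=ax^\nu+O(|x|^{\nu+1}),\\
F_{Y'}&=c+c'+\eps^{j'}g_2(y),&g_2&=by^{-\mu}+O(|y|^{1-\mu}).
\end{align*}
Here $g_1,g_2$ do not depend on $\eps$, the vectors $a,b$ are nonzero, $\nu\ge1$, $\mu\ne0$, and $c=O(\eps)$. If $j=j'$, then $c'=0$ and $\mu<0$. If $j<j'$, then $c'=O(\eps^{j+1})$, and admissibility says that $\mu\le\nu$, with $b\in\bC a$ in case of equality. Scale the coordinates so that the closed unit discs at the various nodes are disjoint and contain no critical points of $g_1,g_2$ other than their centres.

We choose the smoothing parameter $t$ of the node as follows.
\begin{enumerate}[(a)]
\item If $\mu=\nu$, choose $t$ with $t^\nu a=\eps^{j'-j}b$. On $xy=t$, put $m=\eps^jax^\nu=\eps^{j'}by^{-\nu}$. Let $\tilde g_1=g_1-ax^\nu$ and $\tilde g_2=g_2-by^{-\nu}$.
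\item If $\mu<\nu$, fix $\kappa,\kappa'>0$ with $\nu\kappa+\mu\kappa'=j'-j$. This is possible since $j'>j$ or $\mu<0$. Put $t=\eps^{\kappa+\kappa'}$, $m=0$, $\tilde g_1=g_1$ and $\tilde g_2=g_2$. On $xy=t$ we have
\begin{equation}\label{eqn:balance}
\eps^{j'}y^{-\mu}=\eps^jx^\nu(\eps^\kappa/x)^{\nu-\mu}.
\end{equation}
\end{enumerate}
Let $\Sigma_\eps$ be the non-singular curve obtained by replacing the two discs at each node with the neck $\{xy=t,\ |x|,|y|\le1\}$. Give it a conformal metric which is cylindrical on the necks and independent of $\eps$ elsewhere. It has bounded geometry, and its area and diameter are $O(|\log\eps|)$.

Let $\chi$ be a cutoff function supported in the open unit disc and equal to $1$ on the disc of radius $\frac12$. Define $u=u_\eps:\Sigma_\eps\to X$ to be $F_Y$ outside the necks, and
\begin{equation}\label{eqn:preglue}
u=c+m+\chi(y)\,\eps^j\tilde g_1(x)+\chi(x)\big(c'+\eps^{j'}\tilde g_2(y)\big)
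\end{equation}
on a neck. This agrees with $F_Y$ near $|x|=1$ and with $F_{Y'}$ near $|y|=1$. Define a weight $\lambda$ to be $\eps^j$ outside the necks on a component of level $j$, and $\eps^j|x|^\nu+\eps^{j'}|y|^{-\mu}$ on a neck.

Call a quantity \emph{negligible} if it is $O(\eps^\beta)$ for some $\beta>0$, and \emph{moderate} if it is $O(\eps^{-M})$ for some $M$. All such exponents below depend only on the integers $j,j',\nu,\mu$ at the nodes. The weight $\lambda$ is bounded, and $1/\lambda$ is moderate.

\begin{Lemma}[Approximate smoothing]\label{lem:preglue}
The maps $u$ converge to $f$ and have the following properties.
\begin{enumerate}[\normalfont(a)]
\item They are bounded in $C^3$, we have $|du|\le K\lambda$, and $|\db_Ju|/\lambda$ is negligible.
\item We have $|du|\ge\lambda/K$ outside a fixed number of disjoint discs. Each disc has a holomorphic coordinate $|\zeta|\le1$, with $|d\zeta|$ comparable to $1$, such that in a chart of $X$
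\[
u=c_\eps+\lambda_\eps\big(H(\zeta)+\text{a term negligible in }C^1\big).
\]
Here the constant $\lambda_\eps$ is comparable to $\lambda$, and $H=a_0\zeta^e+O(|\zeta|^{e+1})$ is independent of $\eps$, with $a_0\ne0$ and $e\ge2$. Either $u=H=f$ on the disc, or $H$ is holomorphic and $c_\eps,\lambda_\eps$ are negligible.
\end{enumerate}
The discs may be shrunk by any fixed factor.
\end{Lemma}

\begin{proof}
Outside the necks, $F_Y$ is either $J$-holomorphic, or holomorphic and $O(\eps)$. The assertions hold there, with discs centred at the critical points of $F_Y$. On a neck, the $C^3$ bound follows from \eqref{eqn:preglue}. For the rest, fix $\gamma>0$ with $\gamma\nu<\frac12$, and with $\gamma<\min(\kappa,\kappa')$ in case (b). We divide the neck into three parts.

Where $|x|\ge\eps^\gamma$, we have $u-F_Y=\chi(x)(c'+\eps^{j'}\tilde g_2)$. Here $c'/\lambda=O(\eps^{1-\gamma\nu})$. The ratio $\eps^{j'}\tilde g_2/\lambda$ is $O(|y|)$ in case (a), and $O(\eps^{\kappa-\gamma})$ in case (b) by \eqref{eqn:balance}. The same bounds hold for cylindrical derivatives. So $u-F_Y$ and its derivative are negligible relative to $\lambda$, while $|dF_Y|$ is comparable to $\lambda$. As $F_Y$ is either $J$-holomorphic, or holomorphic and negligible, the assertions follow on this part.

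Where $|y|\ge\eps^\gamma$, the same argument applies to $u-F_{Y'}=\chi(y)\eps^j\tilde g_1$.

Where $|x|,|y|\le\eps^\gamma$, both cutoffs equal $1$, and $u$ and $\lambda$ are negligible. Up to a term which, with its derivative, is $O(\eps^\gamma\lambda)$, the map $u-c-c'$ equals
\[
\eps^jax^\nu\quad\text{in case (a)},\qquad\eps^{j+\nu\kappa}(aw^\nu+bw^\mu),\quad w=x/\eps^\kappa,\quad\text{in case (b)}.
\]
These maps are holomorphic. Since $\nu$ and $\mu$ are nonzero, their derivatives are comparable to $\lambda$, except near the finitely many critical points of $aw^\nu+bw^\mu$ in $\bC^*$. We centre the remaining discs at these points. The three descriptions also show that $u\to f$.
\end{proof}

\subsection{From approximate smoothings to embedded curves}\label{subsec:embedding}
Assume that $\dim_\bR X\ge6$. We modify $u$ twice, keeping its name, and then modify $J$.

\subsubsection{Immersion}
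Choose $\beta>0$ so that all the negligible quantities in Lemma~\ref{lem:preglue} are $O(\eps^{2\beta})$. On each disc of part (b), add to $u$ the map
\[
v=\lambda_\eps\eps^\beta\chi(\zeta)\,\zeta\,a_1,
\]
where $a_1$ is a unit vector orthogonal to $\bC a_0$. If the discs are small enough, orthogonality gives
\[
|d(u+v)|\ge K^{-1}\lambda\,(|\zeta|^{e-1}+\eps^\beta).
\]
We also have
\[
|\db_J(u+v)|\le K\lambda\,(\eps^\beta|\zeta|^{e-1}+\eps^{2\beta}).
\]
To see this, note first that $\db v$ is $O(\lambda\eps^\beta)$ and is supported in $|\zeta|\ge\frac12$. If $H$ is holomorphic, all other terms are $O(\lambda\eps^{2\beta})$. If $u=f$, they are at most $K|v||df|+K|f+v||dv|$, which satisfies the stated bound.

The new map $u$ is thus bounded in $C^3$, the ratio $|\db_Ju|/|du|$ is negligible, and $1/|du|$ is moderate. Since $du$ is nearly complex linear, its least singular value is at least $\eps^M$ for some $M>0$.

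\subsubsection{Embedding}
Embed $X$ in a Euclidean space, with nearest point retraction $\Pi$, and put $\rho=\eps^{M+1}$. Choose a maximal $\rho$-separated set $\{z_l\}\subset\Sigma_\eps$. Let $\phi_l$ be a bump function equal to $1$ within distance $\rho$ of $z_l$, supported within distance $2\rho$, and with $r$-th derivatives $O(\rho^{-r})$. The supports have bounded overlap. Choose vectors $w_l$ independently and uniformly from the Euclidean ball of radius $\rho^3$, and replace $u$ by
\[
\Pi\Big(u+\sum_l\phi_lw_l\Big).
\]
The change is $O(\rho^2)$ in $C^1$ and $O(1)$ in $C^3$, so the preceding estimates persist. By Taylor's theorem,
\[
|u(z)-u(z')|\ge\tfrac12\eps^M\operatorname{dist}(z,z')\quad\text{if }\operatorname{dist}(z,z')\le5\rho.
\]

Let $K_1$ be a uniform Lipschitz constant for $u$. If $\operatorname{dist}(z,z')\ge4\rho$, some $\phi_l$ equals $1$ at $z$ and $0$ at $z'$. Condition on all the vectors other than $w_l$. Since $\Pi$ is a submersion onto a manifold of dimension at least $6$, the probability that $|u(z)-u(z')|\le(2K_1+1)\rho^{10}$ is $O((\rho^{10}/\rho^3)^6)=O(\rho^{42})$.

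There is a $\rho^{10}$-net in $\Sigma_\eps\times\Sigma_\eps$ with $O(\rho^{-40}\log^2\eps)$ points. So, for small $\eps$, some choice of the $w_l$ avoids this event at every pair in the net with $\operatorname{dist}(z,z')\ge4\rho$. For this choice, $|u(z)-u(z')|\ge\rho^{10}$ whenever $\operatorname{dist}(z,z')\ge5\rho$. Hence $u$ is an embedding, and its inverse has moderate Lipschitz constant.

\subsubsection{The almost complex structure}\label{subsubsec:structure}
For $z\in\Sigma_\eps$, let $R(z)$ be the real endomorphism of $T_{X,u(z)}$ which satisfies $R\circ\partial_Ju=\db_Ju$ and vanishes on the orthogonal complement of the image of $\partial_Ju$. It is negligible, and its first derivative is moderate.

The reach of a closed submanifold $S$ of Euclidean space is the infimum of $|w'-w|^2/(2\operatorname{dist}(w'-w,T_wS))$ over distinct $w,w'\in S$ \cite[Theorem~4.18]{Federer}. By the $C^2$ bound on $u$ and the bound on its inverse, $u(\Sigma_\eps)$ therefore has a tubular neighbourhood whose radius is a fixed power of $\eps$. Regard $R$ as a matrix-valued function. Extend it constantly along the normal discs, cut it off at half that radius, and project it to $\operatorname{End}(TX)$. We get a smooth section $R_\eps$ on $X$ with negligible $C^0$ norm and moderate $C^1$ norm. Put
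\[
J_\eps=(1+R_\eps)\,J\,(1+R_\eps)^{-1}.
\]
Since $du=(1+R_\eps)\partial_Ju$, the map $u$ is $J_\eps$-holomorphic. Moreover,
\[
\|R_\eps\|_{C^{0,\alpha}}\le K\|R_\eps\|_{C^0}^{1-\alpha}\|R_\eps\|_{C^1}^\alpha\to0
\]
for all sufficiently small $\alpha>0$. This proves (iv), with an exponent that depends only on the integers $j,j',\nu,\mu$ at the nodes.

To prove (iii) for arbitrary $X$, apply this construction to $X\times\bP^2$. Choose $\eps_k\to0$ with $\|R_{\eps_k}\|_{C^{0,\alpha}}\le4^{-k}$. Choose bump functions $0\le\psi_k\le1$ on $\bC^*\subset\bP^1$ with disjoint supports, with $\psi_k(2^{-k})=1$ and $|d\psi_k|\le K2^k$. Conjugate the product structure on $X\times\bP^2\times\bP^1$ by $1+\sum_k\psi_kR_{\eps_k}$. The resulting structure $J'$ is of class $C^{0,\alpha}$ and equals the product structure along $X\times\bP^2\times\{0\}$. The embeddings $(u_{\eps_k},2^{-k})$ are $J'$-holomorphic and converge to $f$. This completes the proof of Theorem~\ref{thm:main}.\qed

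\subsection{Two consequences of the proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
A non-constant map with non-singular domain has no ghosts. Invariance under embeddings follows from the retraction argument at the end of \S\ref{subsec:necessity}.

Let $f_m\to f$ in the Gromov topology, where the ghosts of each $f_m$ are resolvable. The areas of the $f_m$, and the numbers of components and nodes of their domains, are bounded. Non-constant $J$-holomorphic curves have uniformly bounded mean curvature, so the monotonicity formula bounds the order of $f_m$ at every point of an effective component. On a component where an admissible function on $B$ is non-constant, its order at every point is at most $\sum_{p\in\partial B}\nu_p$, since this sum bounds the degree of each coordinate.

By induction on the level, the integers $j,j',\nu,\mu$ are bounded independently of $m$. Hence Theorem~\ref{thm:main}(iv) holds for all the $f_m$, viewed in $X\times\bP^2$, with one exponent $\alpha$. A versal deformation of $\sC$ is versal at nearby fibres, so a diagonal sequence shows that $f$ is eventually H\"older smoothable. Its ghosts are therefore resolvable.
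\end{proof}

\begin{Proposition}[Continuous structures]\label{prop:continuous}
The map $f$ is eventually $C^0$-smoothable if and only if its ghosts are resolvable in the weaker sense obtained by omitting the second condition in \eqref{eqn:admissible}.
\end{Proposition}

\begin{proof}
In \S\ref{subsec:necessity}, the H\"older bound was used only in Step~3 of Proposition~\ref{prop:leading}. This gives necessity.

For sufficiency, the only new case in \S\ref{subsec:pregluing} is $\mu=\nu$ with $b\notin\bC a$. Take $t^\nu=\eps^{j'-j}$, and a smooth path $\tilde a:[0,1]\to V\setminus\{0\}$ equal to $a$ near $0$ and to $b$ near $1$. Use \eqref{eqn:preglue} with $\tilde g_1,\tilde g_2$ as in case (a), and with
\[
m=\eps^j\,\tilde a(\log|x|/\log|t|)\,x^\nu.
\]
On this neck, $|du|$ is comparable to $\lambda$ and $|\db_Ju|/\lambda=O(1/|\log\eps|)$. The construction of \S\ref{subsec:embedding}, applied in $X\times\bP^2$, now gives $R_\eps\to0$ uniformly.
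\end{proof}

\section{Smooth almost complex structures}\label{sec:smooth}

\subsection{Proof of Theorem~\ref{thm:smooth}}
At each node of $\sE$, insert a copy of $\bP^1$ on which $f$ is constant. It has an admissible function with one simple pole, so it satisfies the hypothesis on ghosts. Stability was not used in \S\ref{subsec:pregluing}, and a smoothing of the new map is a smoothing of $f$. We may thus assume that every node joins level $0$ to level $1$. Let $u$ be the map of Lemma~\ref{lem:preglue}, so that $|\db_Ju|\le K\eps^\beta\lambda$ for some $\beta>0$.

Fix a ghost $C$ and a small $r>0$. Let $S\subset\Sigma_\eps$ be the region near $C$ bounded by the circles $|x_p|=r$. The coordinates $y_p$ identify $S$ with a subset of the fixed surface $C^\circ=C\setminus\partial C$, which has cylindrical ends. We first correct $u$ on $S$. The constants $K$ below do not depend on $r$.

\subsubsection{A right inverse}
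We use the following case of \cite{LM}. Let $\varpi$ be a positive weight on $C^\circ$ which equals $|y_p|^{-\sigma_p}$ on the ends, with $\sigma_p\notin\bZ$. Then
\[
\db:\varpi W^{1,4}(C^\circ)\to\varpi L^4(C^\circ,\Lambda^{0,1})
\]
is Fredholm. By duality, its cokernel is $H^1(C,\clO_C(\sum_p\lfloor\sigma_p\rfloor p))$. So it has a bounded right inverse if $\sum_p\lfloor\sigma_p\rfloor p\ge D_\infty$.

If $\mu_p>0$, put $\vartheta_p=\mu_p$. Otherwise, choose $\vartheta_p>0$ so small that $\eps|t_p|^{-\vartheta_p}\le1$. Our choice of $t_p$ then gives, for every $p$,
\begin{equation}\label{eqn:t-bounds}
|t_p|^{\nu_p}\le K\eps,\qquad\eps|t_p|^{-\vartheta_p}\le K.
\end{equation}
Let $\varpi_0$ equal $|y_p|^{-\vartheta_p}$ on each end $|y_p|\le1$, and $1$ elsewhere. Let $\varpi_p$ be the same function with $\vartheta_p$ replaced by $\nu_p$ on the end at $p$. Let $w$ be the maximum of the functions
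\[
w_0=\eps\varpi_0,\qquad w_p=|t_p|^{\nu_p}\varpi_p\quad(p\in\partial C).
\]
On $S$ we have $w\ge\eps$ and $|u|+|du|+\lambda\le Kw$. By \eqref{eqn:t-bounds}, $\sup_Sw$ is arbitrarily small when $r$ and $\eps$ are small.

Choose $0<\gamma<\beta$ so that no $(1+\gamma)\vartheta_p$ or $(1+\gamma)\nu_p$ is an integer. Put
\[
\|\phi\|_0=\|w^{-1-\gamma}\phi\|_{L^4(S)},\qquad\|v\|_1=\|v\|_0+\|dv\|_0.
\]
Given a $(0,1)$-form $\phi$ on $S$, split it according to which of $w_0$ and the $w_p$ is largest. Extend each piece by zero, and apply the right inverse for the corresponding weight $\varpi_0^{1+\gamma}$ or $\varpi_p^{1+\gamma}$. Multiplying a weight by a constant does not change the norm of that inverse. Summing and restricting to $S$, we obtain a linear operator $\mathcal R$ with
\[
\db\mathcal R\phi=\phi,\qquad\|\mathcal R\phi\|_1\le K\|\phi\|_0.
\]

\subsubsection{The correction}
In the chart, the $J$-holomorphic equation is
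\[
\mathcal D(u):=\db u+Q(u)\partial u=0,\qquad Q=(J+i)^{-1}(J-i).
\]
Here $Q$ is smooth and complex antilinear, and $Q(0)=0$. We have
\[
\|\mathcal D(u)\|_0\le K\eps^{\beta-\gamma}|\log\eps|^{1/4}\to0.
\]
Write $\mathcal D(u+v)=\mathcal D(u)+\db v+N(v)$. Pointwise,
\[
|N(v)-N(v')|\le K|v-v'|(|du|+|dv|)+K(|u|+|v'|)|dv-dv'|.
\]
Since $\log w$ is uniformly Lipschitz, the Sobolev inequality gives $|v|\le Kw^{1+\gamma}\|v\|_1$. Hence, for $\|v\|_1,\|v'\|_1\le1$,
\[
\|N(v)-N(v')\|_0\le K\big(\sup\nolimits_Sw\big)\|v-v'\|_1.
\]
For $r$ small and fixed, the map $\phi\mapsto-\mathcal D(u)-N(\mathcal R\phi)$ is therefore a contraction of a small ball. Its fixed point gives a $J$-holomorphic map $u+v$ on $S$, with $\sup|v|\to0$ as $\eps\to0$.

For small $r$, the map $f$ embeds the annuli $\{r/4<|x_p|<r\}$, and no other point of $\sC$ maps to their images. By elliptic regularity, $u+v\to f$ in $C^\infty_{\mathrm{loc}}$ on these annuli. Interpolate between $u+v$ and $f$ on $\{r/3\le|x_p|\le r/2\}$, do this for every ghost, and use $f$ on the rest of $\Sigma_\eps$.

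For the resulting map, the endomorphism $R$ of \S\ref{subsubsec:structure} is supported on the smaller annuli and tends to zero in $C^\infty$. Extend it over tubular neighbourhoods of a fixed radius, small enough to miss the rest of the curve. Then $J_\eps\to J$ in $C^\infty$, as required.\qed

\subsection{Proof of Theorem~\ref{thm:genus}}
Let $u_k$ and $J_k$ be as in Definition~\ref{def:smoothable}, with $J_k$ smooth and bounded in $C^1$. By elliptic regularity \cite[Appendix~B]{MS}, the $u_k$ are smooth and converge to $f$ in $C^1$ away from the nodes. Write $\partial C=\{p_1,\ldots,p_n\}$, with contact data $(\nu_i,\ell_i)$, and put $\nu=\sum\nu_i$. Use a smooth chart of $X'$ at $q$ in which $X$ is the subspace $V\subset V'$, and set $W=V'\oplus\bC^3$.

\subsubsection{The secant map}
The image of $P$ is a reduced analytic curve germ. The closure of the graph of its secant map is a surface, so the limits of its secant lines at the origin form an algebraic subset of $\bP(W)$ of dimension at most $1$. For a general linear map $L=(L_1,L_2):W\to\bC^2$, the subspace $\Lambda=\bP(\ker L)$ misses this set, and $L_1$ is nonzero on each $\ell_i$. Thus there is $c_0>0$ such that, for $z,z'\in\sE$ near $\partial C$,
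\begin{equation}\label{eqn:secants}
|L(P(z')-P(z))|\ge2c_0|P(z')-P(z)|.
\end{equation}
The map $LP$ parametrizes a reduced plane curve germ with $n$ branches, multiplicity $\nu$ and $\delta$-invariant $\dpl$.

Average the currents of integration over the translates of $\Lambda$ by unitary maps close to the identity, using a smooth probability density. This gives a smooth closed positive $(2,2)$-form $\Theta$ supported in
\[
U=\{[w]\in\bP(W):|Lw|<c_0|w|\}.
\]
If $M$ is a compact oriented $4$-manifold and $\sigma:M\to\bP(W)$ is a Lipschitz map with $\sigma(\partial M)\cap U=\emptyset$, then $\int_M\sigma^*\Theta$ is the intersection number $\sigma\cdot\Lambda$.

For small $r$, the set $\{|L_1P|=r\}$ consists of $n$ circles. Transport them to $\Sigma_k$ by the neck coordinates $x$, and let $S_r\subset\Sigma_k$ be the region near $C$ which they bound. It has genus $h$. We take $r$ small, and then $k$ large depending on $r$. The constants $K$ will depend on neither.

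Since $S_{4r}$ lies in a non-singular affine curve, it has a holomorphic embedding in $\bC^3$. Adjoin a sufficiently small multiple of this embedding to $u_k$. We get an embedding $u:S_{4r}\to W$, holomorphic for $\tilde J=J_k\oplus i$, which converges to $f$ in the same sense as $u_k$. Put $\Phi=\frac12(1-i\tilde J)$, so that $\Phi(u)\,du$ is complex linear. Following \cite{Zhang1,Zhang2}, consider
\[
\xi(z,z')=\Phi(u(z))\big(u(z')-u(z)\big).
\]
In a holomorphic coordinate, Taylor's theorem shows that $\xi/(z'-z)$ extends across the diagonal as a nowhere vanishing Lipschitz function. Hence $\sigma=[\xi]$ is a Lipschitz map to $\bP(W)$. Let $M=S_r\times S_{2r}$, and let $\Delta\cong S_r$ be its diagonal.

\begin{Lemma}[Degree of the secant map]\label{lem:degree}
We have $\sigma(\partial M)\cap U=\emptyset$ and
\[
\int_M\sigma^*\Theta=2(\dpl-n+1-h).
\]
\end{Lemma}

\begin{proof}
Regard $P$ as a continuous map on $S_{4r}$, by collapsing to the origin a neighbourhood of $C$ which shrinks as $k\to\infty$. Put $\xi_0(z,z')=P(z')-P(z)$. For any prescribed $\eta>0$ we may assume that
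\begin{equation}\label{eqn:boundary}
|\xi-\xi_0|\le\eta|\xi_0|\quad\text{on }\partial M.
\end{equation}
Indeed, for small $r$ both $\Phi$ and $d\Psi$ are close to the identity, so it suffices to compare $u$ with $f$. If one of $z,z'$ lies in $S_{r/2}$, then $|\xi_0|\ge r/K$ and uniform convergence applies. Otherwise, both lie in compact annuli on which $P$ is an embedding, and $C^1$ convergence applies. Together with \eqref{eqn:secants}, this proves the first assertion.

Let $\tau$ be the canonical section of $\clO(\Delta)$. Then $\sigma\cdot\Lambda$ is the Euler number of $\clO(-\Delta)^{\oplus2}$ relative to the boundary section $L\xi/\tau$. Near $\partial\Delta$, the line $[\xi_0]$ is close to some $\ell_i$, so \eqref{eqn:boundary} gives $|L_1\xi-L_1\xi_0|\le\frac12|L_1\xi_0|$ there. By linear interpolation, we can therefore deform the boundary section, through nowhere vanishing sections, to a section $(s_1,s_2)$ with the following properties. It equals $L\xi/\tau$ near $\partial\Delta$. It equals $L\xi_0/\tau$ outside a slightly larger neighbourhood of $\partial\Delta$, and $s_1$ has no zeros in that neighbourhood.

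The zero set of $s_1$ in $\partial M$ is the transversally cut out curve
\[
\Gamma_0=\{(z,z'):z\ne z',\ L_1P(z)=L_1P(z'),\ |L_1P(z)|=r\}.
\]
Extend $s_1$ over $M$, by $L_1\xi_0/\tau$ near $\Gamma_0$ and generically elsewhere. Its zero set is an oriented surface $\Gamma$ with boundary $\Gamma_0$, and $\sigma\cdot\Lambda$ is the signed number of zeros of an extension of $s_2$ to $\Gamma$. Since $\tau s_2$ is a function, we obtain
\[
\sigma\cdot\Lambda=\operatorname{wind}_{\Gamma_0}(L_2\xi_0)-\Gamma\cdot\Delta.
\]

Near $\Gamma_0$, the surface $\Gamma$ is a complex curve in the coordinates of the model. So the winding number is the order of vanishing of the discriminant $\prod_{a\ne b}(w_a-w_b)$, where $w_1,\ldots,w_\nu$ are the values of $L_2P$ on a fibre of $L_1P$. By Teissier's lemma, this order is the Milnor number plus $\nu-1$. By Milnor's formula, it equals $2\dpl-n+\nu$; see \cite[Chapter~6]{Wall}.

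The number $\Gamma\cdot\Delta$ counts the zeros of $s_1|_\Delta$. This is a section of $\clO(-\Delta)|_\Delta=T^*S_r$. On the $i$-th boundary circle it equals $L_1\Phi(u)\,du$, which is homotopic through non-vanishing sections to $d(x^{\nu_i})$. Cap off that circle by a disc with coordinate $1/x$, on which this form has a pole of order $\nu_i+1$. We find $\Gamma\cdot\Delta=2h-2+n+\nu$. Subtracting gives the result.
\end{proof}

\subsubsection{Almost positivity}
Give $S_{3r}$ the conformal metric in which $|du|=1$, and give products the product metric. The boundary of $S_{3r}$ has length at most $Kr$. By Stokes' theorem, as in Step~2 of Proposition~\ref{prop:leading}, its area is at most $Kr^2$.

Since $d\Phi$ is uniformly bounded, $d\xi$ differs by $O(|\xi|)$ from the complex linear form
\[
\Phi(u(z'))\,du(z')-\Phi(u(z))\,du(z).
\]
Thus $|d\xi|\le K$ and $|\db\xi|\le K|\xi|$. The second inequality gives
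\begin{equation}\label{eqn:dbar-sigma}
|\db\sigma|\le K.
\end{equation}

Fix $z\in S_{2r}$ and put $\sigma_z=\sigma(z,\cdot)$. Normalize the Fubini--Study form $\omega_{FS}$ to have integral $1$ on a line. Its pullback to $W\setminus\{0\}$ has the primitive $d^c\log|w|^2$, of size $O(1/|w|)$. The function $\xi(z,\cdot)$ has one simple zero, and $|\xi(z,\cdot)|\ge r/K$ on $\partial S_{3r}$. By Stokes' theorem,
\[
\int_{S_{3r}}\sigma_z^*\omega_{FS}=\int_{\partial S_{3r}}\xi(z,\cdot)^*\big(d^c\log|w|^2\big)-1\le K.
\]
The energy identity and \eqref{eqn:dbar-sigma} give $\int_{S_{3r}}|d\sigma_z|^2\le K$. The same holds with the variables exchanged. Integrating over the remaining variable, we obtain $\int_M|d\sigma|^2\le Kr^2$.

Finally, expand $\sigma^*\Theta$ as a polynomial in $\partial\sigma$ and $\db\sigma$. The part of degree $0$ in $\db\sigma$ is non-negative, because $\Theta$ is positive. The part of degree $1$ is a sum of forms of types $(3,1)$ and $(1,3)$, so it vanishes on the complex surface $M$. The remaining terms are bounded by $K|\db\sigma|^2|d\sigma|^2$. By Lemma~\ref{lem:degree} and \eqref{eqn:dbar-sigma},
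\[
2(\dpl-n+1-h)=\int_M\sigma^*\Theta\ge-K\int_M|d\sigma|^2\ge-Kr^2.
\]
Letting $r\to0$ proves Theorem~\ref{thm:genus}.\qed

\end{document}
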